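\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\map}{\dashrightarrow}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{On rational K\"uchle fourfolds in $G(3,7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E08; Secondary 14M20, 14J45, 14C30}
\keywords{Rationality of fourfolds, K\"uchle fourfolds, Noether--Lefschetz loci}

\begin{abstract}
We construct smooth rational K\"uchle fourfolds of types (c5) and (c6), two families of prime Fano fourfolds of index one, the first of which is of K3 type. Every member of either family containing a smooth quadric surface is rational, and this happens in codimension two. For type (c5) we also describe a divisor whose general member is birational to a pencil of prime Fano threefolds of genus $10$. We give a Hodge theoretic criterion for rationality along this divisor and deduce that its rational members are dense in the analytic topology.
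\end{abstract}

\maketitle

\section*{Introduction}

Cubic fourfolds, Gushel--Mukai fourfolds and the fourfolds of type (c5) in K\"uchle's list \cite{Kuc} are prime Fano fourfolds whose middle cohomology is of K3 type. The very general member of each of the first two families is irrational by \cite{KKPY,BMP}, while many special members are rational, see for example \cite{Has,AHTVA,RS1,DIM}. The third family has index one and its birational geometry is less understood. Kuznetsov drew attention to the analogy with the other two and described the fivefolds having these fourfolds as hyperplane sections \cite{Kuz1,Kuz2}. Recent work concerns obstructions: the irrationality of the very general fourfold of type (c5) has been announced by Fay (see \cite{BFGMP} and the references there), and other K\"uchle families, among them (c6), are studied in \cite{Fay}. As far as we know, it was an open problem whether any smooth fourfold of type (c5) or (c6) is rational. We answer this question affirmatively for both families by means of two constructions.

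The fourfolds $X$ in question parametrize three dimensional subspaces $U$ of a vector space $V$ of dimension seven. A subspace $V_5\subset V$ of dimension five determines a map
\[
X\map \p(V_5),\qquad U\mapsto U\cap V_5 .
\]
When $X$ is a general fourfold through a smooth quadric surface, and $V_5$ is spanned by the subspaces parametrized by the quadric, this map is birational. We obtain in each family a locus of codimension two consisting of rational fourfolds (Proposition \ref{exist} and Theorem \ref{quadric}). The argument is an instance of the method of congruences of unisecant curves of \cite{RS1}. The result is an analogue of the rationality of Gushel--Mukai fourfolds containing a $\tau$-quadric \cite{DIM}.

The second construction concerns type (c5). There is an irreducible divisor $\mathcal D$ in the parameter space whose general member $X$ meets some $G(3,W)$, with $W\subset V$ a hyperplane, in a sextic del Pezzo surface $\Sigma$. We shall construct a diagram
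\begin{equation}\label{diag}
\xymatrix{
\Bl_\Sigma X\ar[d]\ar@{-->}[rr]&&\mathcal T\ar[d]\\
X\ar@{-->}[rr]&&\p^1
}
\end{equation}
in which the upper arrow is birational and the lower one is given by a pencil of hyperplane sections singular along $\Sigma$. The general fiber of $\mathcal T\to\p^1$ is a prime Fano threefold of genus $10$, with explicit equations (Proposition \ref{fibration}). It follows that $X$ is rational as soon as it has an integral Hodge class $z$ with
\[
z\cdot(h^2+[\Sigma])\not\equiv 0\pmod 3,
\]
where $h$ is the hyperplane class (Theorem \ref{criterion}). The fourfolds satisfying this condition are dense in $\mathcal D$ (Corollary \ref{dense}).

Producing a section of a fibration from a Hodge class of suitable degree is an idea of Hassett \cite{Has}. It was applied to sextic del Pezzo fibrations in \cite{AHTVA}, and to intersections of three quadrics, in combination with Green's density argument \cite[\S 5]{CHM}, in \cite{HPT,RS2}. Threefolds of genus $10$ over non closed fields were studied by Kuznetsov and Prokhorov \cite{KP}, and Proposition \ref{genus10} is a variant of their rationality criterion.

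Granting the announced irrationality statement, which is neither used nor proved here, our results show that rationality is not deformation invariant for fourfolds of type (c5). We do not decide whether every smooth member of $\mathcal D$ is rational. Unless otherwise stated we work over $\C$.

\section{Preliminaries}

\subsection{K\"uchle fourfolds of types (c5) and (c6)}\label{kuchle}
Let $G=G(3,V)\subset\p(\Lambda^3V)$ and let $\mathcal U$ be its tautological subbundle. Forms $\mu\in\Lambda^2V^*$, $\nu\in\Lambda^3V^*$ and $\lambda\in\Lambda^4V^*$ define sections of $\Lambda^2\mathcal U^*$, $\mathcal O(1)$ and $\mathcal U^\perp(1)$, respectively. These bundles have ranks $3$, $1$ and $4$ and are generated by such sections. The three sections vanish at $U=\langle u_1,u_2,u_3\rangle$ when
\[
\mu_{|U}=0,\qquad \nu_{|U}=0,\qquad \lambda(u_1,u_2,u_3,\cdot)=0,
\]
respectively. Consider the parameter spaces
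\[
\mathcal P_5=\{(\lambda,\mu,\nu)\}=\Lambda^4V^*\oplus\Lambda^2V^*\oplus\Lambda^3V^*,\qquad
\mathcal P_6=\{(\mu,\mu',\nu,\nu')\}=(\Lambda^2V^*)^{2}\oplus(\Lambda^3V^*)^{2}.
\]
For $f\in\mathcal P_i$ let $X_f\subset G$ be the zero scheme of $f$, and let $Y_f\supset X_f$ be the zero scheme obtained by omitting the $3$-forms. For general $f$, Bertini's Theorem shows that $Y_f$ is smooth of dimension $i$.

If $X=X_f$ is smooth of dimension four, it is called a \emph{K\"uchle fourfold of type} (c5) or (c6), according to the value of $i$. By \cite{Kuc} (see also \cite{Kuz1}) it is connected of Picard number one, with $-K_X=h$ and with $h^4=66$ or $61$, respectively. In particular $\Pic(X)=\Z h$. For type (c5) we have $h^{3,1}(X)=1$.

Note that $X$ is the intersection of $G$ with a linear space. Indeed, the conditions imposed by $\mu$ and $\lambda$ amount to the vanishing on $U$ of the $3$-forms $\mu\wedge\ell$ and $\iota_w\lambda$, for all $\ell\in V^*$ and $w\in V$.

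\subsection{Prime Fano threefolds of genus 10}\label{mukai}
Let $\varphi\in\Lambda^3V^*$ belong to the open $\GL(V)$-orbit. Then
\[
G_\varphi=\{\langle u_1,u_2\rangle\in G(2,V)\,:\,\varphi(u_1,u_2,\cdot)=0\}
\]
is a homogeneous fivefold of degree $18$, spanning the $\p^{13}$ defined by the $2$-forms $\iota_w\varphi$, $w\in V$. Its smooth linear sections of codimension two are prime Fano threefolds of genus $10$, see \cite{Muk}.

We shall use the following known results.
\begin{enumerate}
\item[(a)] Let $T$ be a smooth prime Fano threefold of genus $10$ over an algebraically closed field of characteristic zero and let $p\in T$ be general. Then there is a flop $\Bl_pT\map T^+$ and a morphism $T^+\to\p^1$ whose general fiber is a sextic del Pezzo surface (\cite{Tak}, \cite[\S 4.5]{IP}; see also \cite{KP}).
\item[(b)] A sextic del Pezzo surface over a field $F$ of characteristic zero having a $0$-cycle of degree one is rational over $F$ (see for example \cite{AHTVA}).
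\item[(c)] For every sextic del Pezzo surface $S$ over such a field, the natural map
\[
H^3(F,\Q/\Z(2))\to H^3_{\rm nr}(F(S)/F,\Q/\Z(2))
\]
is surjective \cite{Cao}.
\item[(d)] For a smooth projective rationally connected complex variety $X$, the quotient of the group of integral Hodge classes of degree four by the algebraic classes is isomorphic to $H^3_{\rm nr}(\C(X)/\C,\Q/\Z(2))$ \cite{CTV}.
\end{enumerate}

\begin{prop}\label{genus10}
Let $T$ be a smooth threefold over $K=\C(t)$ which is geometrically a prime Fano threefold of genus $10$. Let $X$ be a smooth Fano fourfold with $\C(X)\simeq K(T)$.
\begin{enumerate}
\item Every integral Hodge class in $H^4(X,\Z)$ is algebraic.
\item If $T$ has a $1$-cycle defined over $K$ whose degree is prime to $3$, then $X$ is rational.
\end{enumerate}
\end{prop}

\begin{proof}
The set $T(K)$ is Zariski dense by \cite{GHS} and \cite[Theorem IV.6.10]{Kol}, so (a) applies to some $p\in T(K)$. Let $H$ be the pull-back of $-K_T$ to $\Bl_pT$ and let $E$ be the exceptional divisor. These classes generate the geometric Picard group and are defined over $K$. Hence the flop and the fibration, being given by complete linear systems, are defined over $K$.

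Let $D=aH-bE$ be the class of a fiber. Intersection numbers having the anticanonical class $H-2E$ as a factor are unchanged by the flop, so
\[
0=(H-2E)\cdot D^2=18a^2-2b^2,\qquad 6=(H-2E)^2\cdot D=18a-4b.
\]
Thus $D=H-3E$. The generic fiber $S$ of the pencil $|D|$ is a sextic del Pezzo surface over $F=\C(t,u)$, and $F(S)\simeq\C(X)$.

Since $F$ has cohomological dimension two, (c) gives $H^3_{\rm nr}(F(S)/F,\Q/\Z(2))=0$. This group contains $H^3_{\rm nr}(\C(X)/\C,\Q/\Z(2))$, and (1) follows from (d).

By the Moving Lemma, a $1$-cycle of degree $d$ on $T$ can be chosen disjoint from $p$ and from the images of the flopped curves. Its transform on $T^+$ has degree $d$ with respect to $D$, so it cuts a $0$-cycle of degree $d$ on $S$. No flopped curve lies in $E\simeq\p^2$, because $H-2E$ is ample on $E$. A general line in $E$ therefore misses these curves and gives a $0$-cycle of degree $3$ on $S$. If $3\nmid d$, then $S$ is rational over $F$ by (b), proving (2).
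\end{proof}

\subsection{Noether--Lefschetz loci with a congruence condition}
We need Green's argument \cite[\S 5]{CHM} in the following form.

\begin{lem}\label{green}
Consider a smooth projective family of fourfolds with $h^{4,0}=0$ and $h^{3,1}=1$ over a connected complex manifold $M$. Let $\gamma$ be a global section of the local system of integral cohomology groups of degree four. If one fiber has an integral Hodge class $z_0$ with $z_0\cdot\gamma\not\equiv0\pmod3$, then the fibers with this property are dense in $M$.
\end{lem}

\begin{proof}
Passing to the universal cover, we identify all the cohomology groups with a fixed $H_\Z$. Let $\varpi(m)$ be a local holomorphic generator of $H^{3,1}$. A real class $z$ is of type $(2,2)$ at $m$ if and only if $z\cdot\varpi(m)=0$. If the line $\C\varpi$ is constant, then $z_0$ is a Hodge class everywhere and we are done.

Otherwise every non empty open set contains a disc at whose center $m_0$ the derivative $\varpi'(m_0)$ is not proportional to $\varpi(m_0)$. By Griffiths transversality $\varpi'(m_0)$ has a non zero component of type $(2,2)$. Hence there is a real class $z_1$ with $z_1\cdot\varpi(m_0)=0$ and $z_1\cdot\varpi'(m_0)\ne0$. By Hurwitz's Theorem, $z\cdot\varpi$ has a zero in the disc for every real $z$ close enough to $z_1$. The classes $(z_0+3w)/3n$, with $w\in H_\Z$ and $n\geq1$, are dense in $H_\Z\otimes\mathbb R$. So some $z_0+3w$ is a Hodge class at a point of the disc.
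\end{proof}

\section{Congruences of unisecant conics to fourfolds containing a quadric}\label{s2}

\subsection{Quadric surfaces in K\"uchle fourfolds}
Fix a basis $e,A_1,A_2,B_1,B_2,C_1,C_2$ of $V$, with dual basis $x,a_1,a_2,b_1,b_2,c_1,c_2$. Let $A=\langle A_1,A_2\rangle$, and define $B$ and $C$ in the same way. In explicit formulas we omit the sign $\wedge$ and put $\alpha=a_1a_2$, $\beta=b_1b_2$. Let $V_5=\langle e\rangle\oplus A\oplus B$ and
\[
Q=\{\langle e,a,b\rangle\,:\,[a]\in\p(A),\ [b]\in\p(B)\}\subset G.
\]
This is a smooth quadric surface. Since $G$ is cut out by quadrics and does not contain the span $\langle Q\rangle$, we have $Q=\langle Q\rangle\cap G$ as schemes.

\begin{lem}\label{normal}
Every smooth quadric surface $Q'$ in a K\"uchle fourfold $X$ of type {\rm(c5)} or {\rm(c6)} is a $\GL(V)$-translate of $Q$.
\end{lem}

\begin{proof}
As $\Pic(X)=\Z h$, the fourfold $X$ contains no linear $\p^3$. Since $X$ is a linear section of $G$, we get $\langle Q'\rangle\not\subset G$, and so $Q'=\langle Q'\rangle\cap G$. Choose $U_1,U_2\in Q'$ not on a line of $Q'$, so that $\dim(U_1\cap U_2)\leq1$. Let $U_3,U_4\in Q'$ be the two points joined to both by lines of $Q'$. Each of $U_3,U_4$ meets $U_1$ and $U_2$ in two dimensional subspaces. It follows that $U_1\cap U_2$ has dimension one and that $U_1\cap U_2\subset U_j\subset U_1+U_2$ for all $j$. The four points span $\langle Q'\rangle$. Thus $Q'$ is a smooth linear section of the Grassmannian of lines in $\p((U_1+U_2)/(U_1\cap U_2))=\p^3$, and it consists of the lines meeting two skew lines.
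\end{proof}

Let $\mathcal L_i\subset\mathcal P_i$ be the vector space of those $f$ with $Q\subset X_f$. It is defined by the vanishing of the coefficients of the following monomials, which we call \emph{forbidden}:
\begin{itemize}
\item for a $2$-form, the $8$ monomials $xa_j$, $xb_k$, $a_jb_k$;
\item for a $3$-form, the $4$ monomials $xa_jb_k$;
\item for a $4$-form, the $12$ monomials divisible by some $xa_jb_k$.
\end{itemize}
In both cases $\mathcal L_i$ has codimension $24$.

\begin{prop}\label{exist}
Let $i=5$ or $6$. For a general $f\in\mathcal L_i$, the schemes $Y_f$ and $X_f$ are smooth of dimensions $i$ and $4$. The closure of $\GL(V)\cdot\mathcal L_i$ is irreducible of codimension two in $\mathcal P_i$.
\end{prop}

\begin{proof}
The differential of $\GL(V)\times\mathcal L_i\to\mathcal P_i$ at $(1,f)$ has image $\mathcal L_i+\mathfrak{gl}(V)f$. The Lie algebra of the stabilizer of $Q$ consists of the endomorphisms preserving $\langle e\rangle\oplus A$ and $\langle e\rangle\oplus B$, and it sends $f$ into $\mathcal L_i$. It has the $22$-dimensional complement
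\[
\mathfrak n=\operatorname{Hom}(\langle e\rangle,A\oplus B\oplus C)\oplus\operatorname{Hom}(A,B\oplus C)\oplus\operatorname{Hom}(B,A\oplus C).
\]
An element $\xi\in\mathfrak n$, acting on forms as a derivation, satisfies
\[
\xi x=0,\qquad \xi\alpha=xp+r,\qquad \xi\beta=xq+s,\qquad \xi c_j=\gamma_jx+g_j .
\]
Here $p\in A^*$, $q\in B^*$, $r,s\in A^*\wedge B^*$, $\gamma_j\in\C$ and $g_j=g_j^A+g_j^B\in A^*\oplus B^*$ are free parameters which determine $\xi$. We compute the kernel of $\mathfrak n\to\mathcal P_i/\mathcal L_i$, $\xi\mapsto\xi f$, for one $f$ of each type.

For type (c5) take
\[
\lambda=\alpha\beta+x(c_1\alpha+c_2\beta)+c_1c_2a_1b_1,\qquad
\mu=\alpha+xc_1+c_2(a_2+b_2),\qquad
\nu=\alpha b_1+c_1a_1b_2 .
\]
The forms $\xi\lambda$ and $\xi\mu$ have no forbidden terms exactly when
\begin{gather*}
q+g_1^B=0,\qquad p+g_2^A=0,\qquad r=\gamma_2a_1b_1,\qquad s=-\gamma_1a_1b_1,\\
p+g_1+\gamma_2(a_2+b_2)=0,\qquad r+g_2^Ab_2-a_2g_2^B=0 .
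\end{gather*}
The coefficient of $a_1b_1$ in the last equation gives $\gamma_2=0$. Then $r=0$ and $g_2=u(a_2+b_2)$ for some $u\in\C$, whence $p=-ua_2$, $g_1=ua_2$ and $q=0$. So the solutions form a plane with coordinates $u,\gamma_1$, and these $20$ scalar equations are independent. On this plane the forbidden part of $\xi\nu$ is $x(-ua_2b_1+\gamma_1a_1b_2)$, which vanishes only for $\xi=0$.

For type (c6) take
\[
\mu=\alpha+xc_1,\quad \mu'=\beta+xc_2,\quad
\nu=\alpha b_1+\beta a_1+c_1a_2b_2,\quad \nu'=\alpha b_2+\beta a_2+c_2a_1b_1 .
\]
The $2$-forms give the $16$ independent equations $p+g_1=q+g_2=0$, $r=s=0$. The $3$-forms give
\[
pb_1+qa_1+\gamma_1a_2b_2=0,\qquad pb_2+qa_2+\gamma_2a_1b_1=0,
\]
which force $p=q=0$ and $\gamma_1=\gamma_2=0$. Again $\xi=0$.

In both cases the maximal rank of $\mathfrak{gl}(V)\to\mathcal P_i/\mathcal L_i$ is therefore $22$, which proves the statement on the codimension.

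The independence of the first $20$, respectively $16$, equations shows that the map $\GL(V)\times\mathcal L_i\to\mathcal P_i$ becomes dominant after forgetting the $3$-forms. Hence $Y_f$ is smooth of dimension $i$ for general $f\in\mathcal L_i$. Finally, let $Y\subset G$ be any smooth variety of dimension at least five containing $Q$. The $3$-forms vanishing on $Q$ generate $\mathcal I_{Q/Y}(1)$. A general one cuts a divisor which is smooth outside $Q$ by Bertini's Theorem. It is smooth along $Q$ as well, because $N^*_{Q/Y}(1)$ is generated by these forms and has rank greater than $\dim Q$. Applying this once or twice, we find that $X_f$ is smooth of dimension four.
\end{proof}

\subsection{The birational map onto $\p^4$}
For general $v\in V_5$, the subspaces $U\ni v$ satisfying all the equations of $X$ but one $3$-form describe a conic which meets $Q$. The inverse of our map sends $v$ to the second point of $X$ on this conic.

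\begin{thm}\label{quadric}
For a general $f\in\mathcal L_i$, the map $X_f\map\p(V_5)$, $U\mapsto U\cap V_5$, is birational. Every K\"uchle fourfold of type {\rm(c5)} or {\rm(c6)} containing a smooth quadric surface is rational.
\end{thm}

\begin{proof}
Consider pairs $(f,v)\in\mathcal L_i\times V_5$ such that the components $v_A$ and $v_B$ of $v$ are non zero. Then $U_v=\langle e,v_A,v_B\rangle$ is a point of $Q$ containing $v$. We identify the subspaces $U\ni v$ with the points of $G(2,V/v)$ and impose some open conditions on $(f,v)$.

For type (c6), require that $\iota_v\mu$ and $\iota_v\mu'$ be independent, and let $M\subset V/v$ be their four dimensional common kernel. The forms $\mu,\mu',\iota_v\nu,\iota_v\nu'$ descend to $M$. Let $\Lambda\subset\Lambda^2M$ be their common kernel.

For type (c5), require that $\iota_v\mu\neq0$, and let $M'\subset V/v$ be its kernel. Require also that the restriction of $\iota_v\lambda$ to $M'$ lie in the open orbit of $3$-forms in five variables. This means that it equals $d\wedge\theta$, with $d$ a linear form and $\theta$ non degenerate on $M=\ker d$. Let $\Lambda\subset\Lambda^2M'$ consist of the bivectors killed by $\mu$ and $\iota_v\nu$ whose contraction with $\iota_v\lambda$ is zero. A bivector whose contraction with $d\wedge\theta$ is zero lies in $\Lambda^2M$, so $\Lambda\subset\Lambda^2M$.

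In both cases the points of $X_f$ containing $v$ are those of $\p(\Lambda)\cap G(2,M)$, and $G(2,M)$ is a quadric hypersurface in $\p(\Lambda^2M)$. Require further that $\p(\Lambda)$ be a line meeting this quadric in two distinct points. One of them is $U_v$, so the other one, $U'_v$, is a regular function of $(f,v)$. Finally require that $U'_v\cap V_5=\langle v\rangle$.

We claim that these conditions can be satisfied. Let $v=e+A_1+B_1$ and identify $V/v$ with $\ker x$. For type (c6) take
\[
\mu=\alpha+xc_1,\qquad\mu'=\beta+xc_2,\qquad\nu=xa_1c_2,\qquad\nu'=xc_1b_1 .
\]
Then $M=\langle A_1,A_2-C_1,B_1,B_2-C_2\rangle$, and the four $2$-forms on $M$ are $\alpha$, $\beta$, $-a_1b_2$, $-a_2b_1$. For type (c5) take
\[
\lambda=x(c_1\alpha+c_2\beta),\qquad\mu=\alpha+\beta+xc_1+a_1c_2,\qquad\nu=xc_1b_1 .
\]
Then $\iota_v\mu=a_2+c_1+b_2+c_2$. The form $\iota_v\lambda=c_1\alpha+c_2\beta$ restricts on $M'$ to $(a_2+c_1)(\alpha-\beta)$, so $M$ is the same space as before. On $\Lambda^2M$ the contraction with $\iota_v\lambda$ gives the equations $\alpha=\beta=0$, while $\mu$ and $\iota_v\nu$ restrict to $\alpha+\beta-a_1b_2$ and $-a_2b_1$. In both examples
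\[
\Lambda=\langle A_1\wedge B_1,\ (A_2-C_1)\wedge(B_2-C_2)\rangle,\qquad U'_v=\langle v,A_2-C_1,B_2-C_2\rangle,
\]
which proves the claim.

Thus, for general $f\in\mathcal L_i$, the rational map $\p(V_5)\map X_f$, $[v]\mapsto U'_v$, has $U\mapsto U\cap V_5$ as a left inverse. Since $X_f$ is irreducible of dimension four by Proposition \ref{exist}, both maps are birational. Rationality specializes in smooth projective families \cite[Theorem 1]{KT}, so $X_f$ is rational for every $f\in\mathcal L_i$ defining a K\"uchle fourfold. We conclude by Lemma \ref{normal}.
\end{proof}

\section{Sextic del Pezzo surfaces and pencils of threefolds of genus 10}

From now on we consider only type (c5).

\subsection{The divisor $\mathcal D$}\label{divisor}
Let $\mathcal D\subset\mathcal P_5$ be the closure of the set of triples
\begin{equation}\label{defD}
(\lambda,\ \mu,\ x\wedge\mu'+\mu\wedge\ell+\iota_w\lambda),\qquad x,\ell\in V^*,\quad \mu'\in\Lambda^2V^*,\quad w\in V.
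\end{equation}
It is irreducible. The last two summands do not affect the zero scheme, by \S\ref{kuchle}. We therefore fix $x\neq0$, put $W=\ker x$, and let $\mathcal M$ be the vector space of triples $(\lambda,\mu,\mu')$ with $\mu'\in\Lambda^2W^*$. Such a triple defines
\[
\Sigma\subset X\subset Y,
\]
where $X$ and $Y$ are attached to $f=(\lambda,\mu,x\wedge\mu')$ and $\Sigma$ is the zero scheme on $Y$ of the section $x$ of $\mathcal U^*$. Let $\mathcal M^{\rm sm}\subset\mathcal M$ be the Zariski open set where $\Sigma$ and $X$ are smooth of dimensions two and four.

For a general triple the section $x$ vanishes transversally on the smooth fivefold $Y$. The forms $x\wedge\mu'$ generate $\mathcal I_{\Sigma/Y}(1)$ and define the map
\[
\rho:Y\setminus\Sigma\to G(2,W),\qquad U\mapsto L=U\cap W .
\]
As at the end of the proof of Proposition \ref{exist}, a general such form cuts a smooth fourfold. So $\mathcal M^{\rm sm}$ is not empty.

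For a general triple we also use the following normal form. The kernel of $\mu$ is spanned by a vector $v_0$ with $x(v_0)=1$. We regard forms on $W$ as forms on $V$ killed by $v_0$ and write
\[
\lambda=\tfrac12\,\omega\wedge\omega+x\wedge\Omega,\qquad \omega\in\Lambda^2W^*,\quad\Omega\in\Lambda^3W^*,
\]
with $\omega$ symplectic. There is a decomposition $W=W_1\oplus W_2\oplus W_3$ into two dimensional spaces such that
\[
\omega=\omega_1+\omega_2+\omega_3,\qquad \mu=n_1\omega_1+n_2\omega_2+n_3\omega_3,
\]
where $\omega_j\in\Lambda^2W_j^*$ and the $n_j$ are distinct and non zero. Let $N$ act on $W_j$ as multiplication by $n_j$, so that $\mu(u,w)=\omega(Nu,w)=\omega(u,Nw)$ on $W$. For $l_1,l_2,y,w\in W$ and $\varepsilon\in\C$ we have
\begin{equation}\label{expand}
\lambda(l_1,l_2,\varepsilon v_0+y,w)=\varepsilon\,\Omega(l_1,l_2,w)+\omega(k,w),
\end{equation}
where $k=\omega(l_1,l_2)y+\omega(l_2,y)l_1+\omega(y,l_1)l_2$.

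\begin{prop}\label{dp6}
For a general point of $\mathcal M$, the surface $\Sigma$ is the sextic del Pezzo surface cut by $\Omega$ on $\p(W_1)\times\p(W_2)\times\p(W_3)\subset G(3,W)$. The variety $\mathcal D$ is a divisor in $\mathcal P_5$.
\end{prop}

\begin{proof}
By \eqref{expand} with $\varepsilon=0$, a subspace $U\subset W$ belongs to $Y$ if and only if $\omega$, $\mu$ and $\Omega=\iota_{v_0}\lambda$ vanish on it. The first two conditions say that $U$ is Lagrangian for $\omega$ and invariant under $N$. Equivalently, $U$ is the sum of three lines, one in each $W_j$. This proves the first assertion.

Fix a general pair $(\lambda,\mu)$. The differential of the third component of \eqref{defD}, at a general value of $(x,\mu',\ell,w)$, has image $I+V^*\wedge\mu'$, where
\[
I=x\wedge\Lambda^2V^*+\mu\wedge V^*+\iota_V\lambda .
\]
Modulo $x\wedge\Lambda^2V^*$, the space $I$ is $\mu\wedge W^*+\omega\wedge W^*+\C\Omega$. Since the $n_j$ are distinct, $\mu\wedge W^*+\omega\wedge W^*=\bigoplus_{j\neq k}\omega_j\wedge W_k^*$. Hence $\Lambda^3V^*/I$ is the quotient of $W_1^*\otimes W_2^*\otimes W_3^*$ by the corresponding component of $\Omega$, and it has dimension seven.

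The image of $V^*\wedge\mu'$ in this quotient has dimension at most six, because $x\wedge\mu'\in I$. To see that equality holds in general, choose bases $p_j,q_j$ of $W_j^*$ and take
\[
\Omega=p_1p_2p_3+q_1q_2q_3,\qquad \mu'=p_1q_2+p_2q_3+p_3q_1 .
\]
The image is then spanned by the six monomials different from $p_1p_2p_3$ and $q_1q_2q_3$. So $\mathcal D$ has codimension one.
\end{proof}

\subsection{The fibration in threefolds of genus 10}
We keep the normal form of \S\ref{divisor}. For $t\neq n_1,n_2,n_3$ set
\[
\eta_t=\sum_{j=1}^3\frac{n_j}{n_j-t}\,\omega_j,\qquad \varphi_t=\Omega+x\wedge\eta_t,
\]
and define
\[
T_t=\{P\in G_{\varphi_t}\,:\,\mu_{|P}=\mu'_{|P}=0\}\subset G(2,V).
\]
The form $\eta_t$ is symplectic on $W$, and
\begin{equation}\label{eta}
\eta_t(u,Nw)=\mu(u,w)+t\,\eta_t(u,w).
\end{equation}
Let $\kappa=\sum_j n_j^2\omega_j$. For $L=\langle l_1,l_2\rangle$ and a $2$-form $\theta$ we write $\theta(L)$ for $\theta(l_1,l_2)$, viewed as a section of $\mathcal O(1)$ on $G(2,W)$.

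\begin{prop}\label{fibration}
For a general point of $\mathcal M$, there is a dense open set of values of $t$ over which the $T_t$ form a smooth family $\mathcal T$ of prime Fano threefolds of genus $10$. There is a birational map $\mathcal T\map X$, $(t,P)\mapsto U$, such that $L=U\cap W$ is the projection of $P$ from $v_0$ and
\begin{equation}\label{pencil}
n_1n_2n_3\,\omega(L)+t\,\kappa(L)=0 .
\end{equation}
\end{prop}

\begin{proof}
No $P\in G_{\varphi_t}$ contains $v_0$, because $\iota_{v_0}\varphi_t=\eta_t$ is symplectic on $W$. So projection from $v_0$ is a morphism $G_{\varphi_t}\to G(2,W)$ which pulls $\mathcal O(1)$ back to $\mathcal O(1)$.

The form $\varphi_0=\Omega+x\wedge\omega$ is general, and $\mu,\mu'$ are general members of the base point free system $\Lambda^2W^*$ on $G_{\varphi_0}$. Thus $T_0$ is a smooth linear section of codimension two. The same is true for $t$ in a dense open set, from which we now remove $t=0$. By \S\ref{mukai} we obtain the family $\mathcal T$, whose total space is irreducible of dimension four.

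The form $\omega$ does not vanish identically on $T_t$. Otherwise, since $T_t$ spans the $\p^{11}$ which cuts it out, we would have $\omega\in\iota_w\varphi_t+\langle\mu,\mu'\rangle$ for some $w\in V$. Contracting with $v_0$ gives $w\in\langle v_0\rangle$, so $\omega\in\langle\eta_t,\mu,\mu'\rangle$. This is impossible: for $t\ne0$ the forms $\omega,\mu,\eta_t$ are a basis of $\langle\omega_1,\omega_2,\omega_3\rangle$, a space which does not contain $\mu'$.

Let $P=\langle l_1+f_1v_0,\,l_2+f_2v_0\rangle\in T_t$, with $L=\langle l_1,l_2\rangle\subset W$. The equations of $T_t$ read
\begin{equation}\label{eqT}
\mu(L)=\mu'(L)=\eta_t(L)=0,\qquad \Omega(l_1,l_2,\cdot)=\eta_t(f_2l_1-f_1l_2,\cdot).
\end{equation}
Together with \eqref{eta} they imply that $\Omega(l_1,l_2,Nl)=0$ for every $l\in L$. Suppose that $\omega(L)\neq0$, define $y\in W$ by
\[
\omega(l_1,l_2)\,\omega(y,\cdot)=-\Omega(l_1,l_2,\cdot),
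\]
and put $U=L\oplus\langle v_0+y\rangle$. We check that $U\in X$.

The vector $y$ is $\omega$-orthogonal to $L$, so \eqref{expand} shows that $\lambda(l_1,l_2,v_0+y,\cdot)$ vanishes on $W$. It also vanishes on $v_0+y$, hence on $V$. Next, $\mu(y,l)=\omega(y,Nl)=0$ for $l\in L$, so $\mu_{|U}=0$. Finally $x\wedge\mu'$ vanishes on $U$ because $\mu'(L)=0$.

We have defined a morphism from the open set $\{\omega(L)\neq0\}$ of $\mathcal T$ to $X$. Clearing denominators in $\eta_t(L)=0$ and using $\mu(L)=0$ gives \eqref{pencil}. The morphism is injective: $U$ determines $L$, then \eqref{pencil} determines $t$ because $\omega(L)\neq0$, and then \eqref{eqT} determines $f_1$ and $f_2$. As $X$ is irreducible of dimension four, the morphism is birational.
\end{proof}

We now identify the pencil in diagram \eqref{diag} and compute the degrees of the curves which surfaces in $X$ cut on its members. Let $T$ be the generic fiber of $\mathcal T$, a threefold over $K=\C(t)$.

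\begin{prop}\label{degree}
For a general point of $\mathcal M$ and for every algebraic class $z\in H^4(X,\Z)$, the threefold $T$ has a $1$-cycle defined over $K$ of degree $z\cdot(h^2-2[\Sigma])$.
\end{prop}

\begin{proof}
Let $\pi:X'=\Bl_\Sigma X\to X$ be the blow-up, with exceptional divisor $E$, and let $H=\pi^*h$. Then $X'$ is the closure of the graph of $\rho$ in $X\times G(2,W)$, and the resulting morphism $\rho:X'\to G(2,W)$ satisfies $\rho^*\mathcal O(1)=H-E$. Since $X$ is smooth along $\Sigma$, we have $\mu'_{|U}\neq0$ for all $U\in\Sigma$. Therefore
\[
E=\{(U,L)\,:\,U\in\Sigma,\ L\subset U,\ \mu'(L)=0\},
\]
because the left side is contained in the right side and both are irreducible threefolds.

We claim that the fixed part of the pencil \eqref{pencil} on $X'$ is exactly $E$. On $X$ it is a pencil of hyperplane sections, and it has no fixed component since $\Pic(X)=\Z h$. By Proposition \ref{dp6} all the $\omega_j(L)$ vanish on $E$. It remains to see that $\omega(L)$ vanishes there to order one.

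Near a point of $E$, choose a local frame $l_1,l_2$ of $L$ and complete it to a frame of $U$ by $\varepsilon v_0+y$, with $y\in W$. Then $\varepsilon$ is a local equation of $E$ and $y\notin L$. Define $u\in W$ by $\omega(u,\cdot)=\Omega(l_1,l_2,\cdot)$. By \eqref{expand},
\[
\varepsilon u+\omega(l_1,l_2)\,y\in L .
\]
So $\omega(L)$ is a local equation of $E$ at every point of $E$ where $u\notin L$.

Such points exist. Fix $U\in\prod_j\p(W_j)$ and $L\subset U$. As $\Omega$ varies among the $3$-forms vanishing on $U$, the vector $u$ takes every value in $U$. The triples $(\Omega,U,L)$ with $\Omega_{|U}=0$ form an irreducible variety. Hence, for general $\Omega$, the condition $u\notin L$ defines a dense open subset of the $\p^2$-bundle $\{(U,L):U\in\Sigma,\ L\subset U\}$. The divisor $E$ is a general member of a base point free system on this bundle, so it meets that open subset. The claim follows, and the moving part of the pencil has class $H-2E$.

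By Proposition \ref{fibration} we have a rational map $g:X'\map\p^1\times G(2,V)$, birational onto the closure of $\mathcal T$, whose first component is this pencil. It is a morphism outside a closed set $\Delta$ of dimension at most two, which contains the base locus of the moving part. Represent $\pi^*z$ by a $2$-cycle $Z$ whose support meets $\Delta$ in a finite set. Intersecting $Z$ with the generic member of the moving part gives a $1$-cycle on $X'_K$ with no component in $\Delta_K$. Its image under $g$ is a $1$-cycle on $T$. The composition of $g$ with projection from $v_0$ is $\rho$, so by the projection formula this cycle has degree
\[
\pi^*z\cdot(H-2E)\cdot(H-E)=z\cdot h^2-2\,z\cdot[\Sigma].
\]
Here we used $\pi_*(H\cdot E)=0$ and $\pi_*(E^2)=-[\Sigma]$.
\end{proof}

\subsection{Rationality and density}
Let $\mathcal M^0\subset\mathcal M^{\rm sm}$ be a dense Zariski open set on which Propositions \ref{dp6}, \ref{fibration} and \ref{degree} hold. The generality assumptions in their proofs do not depend on $z$.

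\begin{thm}\label{criterion}
Let $\Sigma\subset X$ correspond to a point of $\mathcal M^0$. Then the Integral Hodge Conjecture holds for $2$-cycles on $X$. If $X$ has an integral Hodge class $z$ with $z\cdot(h^2+[\Sigma])\not\equiv0\pmod3$, then $X$ is rational.
\end{thm}

\begin{proof}
Proposition \ref{fibration} gives $\C(X)\simeq K(T)$, so the first statement is Proposition \ref{genus10}(1). In particular $z$ is algebraic. By Proposition \ref{degree}, $T$ has a $1$-cycle of degree $z\cdot(h^2-2[\Sigma])$, which is congruent to $z\cdot(h^2+[\Sigma])$ modulo $3$. Now apply Proposition \ref{genus10}(2).
\end{proof}

To start the density argument we need one smooth fourfold carrying a class of this kind. We use the quadric of \S\ref{s2}.

\begin{lem}\label{seed}
There is a point of $\mathcal M^{\rm sm}$ for which $X$ contains a quadric surface disjoint from $\Sigma$.
\end{lem}

\begin{proof}
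We use the basis of \S\ref{s2}, so that $W=A\oplus B\oplus C$. Choose $(\lambda,\mu)$ general among the pairs vanishing on $Q$. Then $Y$ is a smooth fivefold by Proposition \ref{exist}. A general linear form vanishes transversally on $Y$ as a section of $\mathcal U^*$, and the stabilizer of $Q$ is transitive on the linear forms which are non zero at $e$. So $x$ itself vanishes transversally, and $\Sigma$ is a smooth surface. It is disjoint from $Q$ because $x(e)\neq0$.

Let $Q_1=\rho(Q)=G(2,W)\cap\p(A\wedge B)$. For $L=\langle a,b\rangle\in Q_1$ put
\[
J_L=\{y\in W/L\,:\,\lambda(a,b,y,\cdot)=0,\ \mu(a,y)=\mu(b,y)=0\}.
\]
Through $y\mapsto L\oplus\langle e+y\rangle$, this vector space is the scheme theoretic fiber of $\rho:Y\setminus\Sigma\to G(2,W)$ over $L$. Its projectivization is the set of points of $\Sigma$ containing $L$.

We claim that $\dim J_L\leq1$ for all $L\in Q_1$, with equality for at most finitely many $L$. This is an open condition on $(\lambda,\mu)$, so it suffices to check it for
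\[
\lambda=\alpha\beta+c_1c_2a_1b_1,\qquad \mu=c_1(a_1+b_1)+c_2(a_2+b_2).
\]
Here $\lambda$ forces $y\in C$, and even $y=0$ unless $a_1(a)b_1(b)=0$. The form $\mu$ imposes two non zero linear conditions on $y\in C$. They are proportional only if $(a_1(a):a_2(a))=(b_1(b):b_2(b))$. Hence $J_L\neq0$ only for $L=\langle A_2,B_2\rangle$, where it has dimension one.

Let $\Gamma\subset\Lambda^2W^*$ be the space of forms vanishing on $A\wedge B$, and let $\mu'\in\Gamma$ be general. Then $Q\subset X$, and we show that $X$ is smooth.

On $Y\setminus\Sigma$ the base scheme of $x\wedge\Gamma$ is $\rho^{-1}(Q_1)$. It is supported on $Q$ and on finitely many affine lines, and $X\setminus\Sigma$ is smooth outside it by Bertini's Theorem. Its tangent space at a point over $L$ has dimension at most $2+\dim J_L$. So being singular at that point imposes at least $3-\dim J_L$ linear conditions on $\mu'$. The points with $J_L=0$ form a surface and the others form a set of dimension at most one. A general $\mu'$ therefore gives no singular point there.

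At $U\in\Sigma$ the divisor $X$ is singular exactly when $\mu'_{|U}=0$. The cokernel of $\Gamma\to\Lambda^2U^*$ is dual to $\Lambda^2U\cap(A\wedge B)$. Every element of $\Lambda^2U$ is decomposable, so this intersection is zero unless $U$ contains some $L\in Q_1$. By the claim this happens for at most finitely many $U\in\Sigma$. For these $U$ the map $\Gamma\to\Lambda^2U^*$ is still non zero, since $Q_1$ contains no plane. Thus being singular imposes three conditions at all but finitely many points of the surface $\Sigma$, and at least one condition at the remaining points. Hence $X$ is smooth along $\Sigma$.
\end{proof}

\begin{cor}\label{dense}
The points of the divisor $\mathcal D\subset\mathcal P_5$ which define smooth rational K\"uchle fourfolds of type {\rm(c5)} are dense in $\mathcal D$ in the analytic topology.
\end{cor}

\begin{proof}
The manifold $\mathcal M^{\rm sm}$ is connected, and $\gamma=h^2+[\Sigma]$ is a flat integral class on the family of fourfolds over it. At the point given by Lemma \ref{seed} we have $[Q]\cdot\gamma=2$. By Lemma \ref{green}, the points having an integral Hodge class $z$ with $z\cdot\gamma\not\equiv0\pmod3$ are dense in $\mathcal M^{\rm sm}$. Those lying in $\mathcal M^0$ are then dense in $\mathcal M$, and they define rational fourfolds by Theorem \ref{criterion}. Acting by $\GL(V)$ and adding the terms $\mu\wedge\ell+\iota_w\lambda$ of \eqref{defD} does not change the isomorphism class of the fourfold. These operations define a dominant morphism $\GL(V)\times\mathcal M\times V^*\times V\to\mathcal D$, and the conclusion follows.
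\end{proof}

\section{Summary table of the constructions}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Surface in $X$ & Codim.\ in $\mathcal P_i$ & Birational model & Rational members\\
\hline\hline
(c5) & quadric & $2$ & $\p^4$ & all (Theorem \ref{quadric})\\
\hline
(c6) & quadric & $2$ & $\p^4$ & all (Theorem \ref{quadric})\\
\hline
(c5) & sextic del Pezzo $\Sigma$ & $1$ & $\mathcal T\to\p^1$ & dense (Corollary \ref{dense})\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{AHTVA}

\bibitem[AHTVA]{AHTVA} N. Addington, B. Hassett, Yu. Tschinkel, A. V\'arilly-Alvarado, \emph{Cubic fourfolds fibered in sextic del Pezzo surfaces}, Amer. J. Math. \textbf{141} (2019).

\bibitem[BFGMP]{BFGMP} V. Benedetti, A. Fay, J. Gu\'er\'e, L. Manivel, N. Perrin, \emph{An atomic criterion for irrationality without quantum computations}, arXiv:2607.26718.

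\bibitem[BMP]{BMP} V. Benedetti, L. Manivel, N. Perrin, \emph{Quantum cohomology and irrationality of Gushel--Mukai fourfolds}, arXiv:2603.17487.

\bibitem[Cao]{Cao} Y. Cao, \emph{Cohomologie non ramifi\'ee de degr\'e 3: vari\'et\'es cellulaires et surfaces de del Pezzo de degr\'e au moins 5}, Ann. K-Theory \textbf{3} (2018).

\bibitem[CHM]{CHM} C. Ciliberto, J. Harris, R. Miranda, \emph{General components of the Noether--Lefschetz locus and their density in the space of all surfaces}, Math. Ann. \textbf{282} (1988).

\bibitem[CTV]{CTV} J.-L. Colliot-Th\'el\`ene, C. Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. \textbf{161} (2012).

\bibitem[DIM]{DIM} O. Debarre, A. Iliev, L. Manivel, \emph{Special prime Fano fourfolds of degree 10 and index 2}, in: Recent Advances in Algebraic Geometry, Cambridge Univ. Press, 2015, 123--155.

\bibitem[Fay]{Fay} A. Fay, \emph{Quantum cohomology and irrationality of K\"uchle fourfolds}, arXiv:2611.21576.

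\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003).

\bibitem[Has]{Has} B. Hassett, \emph{Some rational cubic fourfolds}, J. Algebraic Geom. \textbf{8} (1999).

\bibitem[HPT]{HPT} B. Hassett, A. Pirutka, Yu. Tschinkel, \emph{Intersections of three quadrics in $\p^7$}, Surveys in Differential Geometry \textbf{22}, Int. Press, 2018.

\bibitem[IP]{IP} V. A. Iskovskikh, Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[KKPY]{KKPY} L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[KT]{KT} M. Kontsevich, Yu. Tschinkel, \emph{Specialization of birational types}, Invent. Math. \textbf{217} (2019).

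\bibitem[K\"uc]{Kuc} O. K\"uchle, \emph{On Fano 4-folds of index 1 and homogeneous vector bundles over Grassmannians}, Math. Z. \textbf{218} (1995).

\bibitem[Kuz1]{Kuz1} A. Kuznetsov, \emph{On K\"uchle varieties with Picard number greater than 1}, Izv. Math. \textbf{79} (2015).

\bibitem[Kuz2]{Kuz2} A. Kuznetsov, \emph{K\"uchle fivefolds of type c5}, Math. Z. \textbf{284} (2016).

\bibitem[KP]{KP} A. Kuznetsov, Yu. Prokhorov, \emph{Rationality of Fano threefolds over non-closed fields}, Amer. J. Math. \textbf{145} (2023).

\bibitem[Muk]{Muk} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989).

\bibitem[RS1]{RS1} F. Russo, G. Staglian\`o, \emph{Congruences of 5-secant conics and the rationality of some admissible cubic fourfolds}, Duke Math. J. \textbf{168} (2019).

\bibitem[RS2]{RS2} F. Russo, G. Staglian\`o, \emph{On complete intersections of three quadrics in $\p^7$}, arXiv preprint, 2023.

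\bibitem[Tak]{Tak} K. Takeuchi, \emph{Some birational maps of Fano 3-folds}, Compositio Math. \textbf{71} (1989).

\end{thebibliography}

\end{document}
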